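\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\begin{center}
{\large\bf Hit polynomials of nested Ferrers boards\\ and two conjectures on rook-Eulerian polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We count the placements of one rook in each row of a Ferrers board by the number of rooks on a smaller Ferrers board, and prove that the resulting polynomial has only real zeros. When the larger board is a square, this is a theorem of Haglund, Ono, and Wagner. The natural multivariate refinement is not stable in general, and our proof establishes a different zero-free region for it. As a consequence, we prove the conjecture of Alexandersson, Jal, and Quemener that the excedance polynomial of the Bruhat interval below a $312$-avoiding permutation is real-rooted. We also disprove their conjecture on multiset rook-Eulerian polynomials, and show that it becomes true when ascents are replaced by excedances.

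\medskip
\noindent{\bf AMS Classification 2020:} 05A05, 05A15, 26C10

\section{Introduction}

Rook theory is a rich source of polynomials with only real zeros. Their coefficients are log-concave and unimodal, and the corresponding statistics are distributed as sums of independent Bernoulli variables; see the surveys \cite{Branden,Stanley}. Real-rootedness is often proved by adding variables. A nonzero polynomial in $\z=(z_1,\dots,z_n)$ is \emph{stable} if it does not vanish when every $z_i$ has positive imaginary part. Setting all variables equal in a real stable polynomial gives a real-rooted one \cite{Wagner}.

The hit polynomial of a board inside the $n\times n$ square counts permutations of $[n]=\{1,\dots,n\}$, viewed as rook placements, by the number of rooks on the board. A staircase gives the Eulerian polynomial. Haglund, Ono, and Wagner \cite{HOW} proved that the hit polynomial of every Ferrers board is real-rooted. Haglund \cite{Haglund} obtained versions for cycles and for matchings. Br\"and\'en, Haglund, Visontai, and Wagner \cite{BHVW} found a stable refinement, from which they deduced the monotone column permanent conjecture.

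These results concern unrestricted permutations or matchings. Alexandersson, Jal, and Quemener \cite{AJQ} studied Eulerian statistics when the rooks are themselves confined to a Ferrers board. We identify a \emph{Ferrers board} with its sequence of row lengths $\lambda=(\lambda_1,\dots,\lambda_n)$, where $0\le\lambda_1\le\dots\le\lambda_n$. Let $\mathcal S_\lambda$ be the set of words $\sigma_1\cdots\sigma_n$ of distinct positive integers with $\sigma_i\le\lambda_i$ for all $i$. It is shown in \cite{AJQ} that the ascent polynomial of $\mathcal S_\lambda$, called the \emph{rook-Eulerian polynomial}, is real-rooted. Two variations were left as conjectures.

The first concerns the number $\exc(\sigma)$ of indices with $\sigma_i>i$. If $\tau$ is a $312$-avoiding permutation, then the permutations $\sigma\le_B\tau$ in the Bruhat order form a set $\mathcal S_\lambda$. It was conjectured in \cite[Section 3.2]{AJQ} that in this case
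\[
E_\tau(t)=\sum_{\sigma\le_B\tau}t^{\exc(\sigma)}
\]
is real-rooted. Some hypothesis on $\tau$ is needed: as observed there, $E_{41568237}(t)$ has nonreal zeros.

The second concerns words with repeated letters. Let $\mathcal W(\lambda,\alpha)$ be the set of words $w_1\cdots w_n$ with $w_i\le\lambda_i$ in which each letter $j$ occurs $\alpha_j$ times, and let $\asc(w)$ be the number of indices with $w_i<w_{i+1}$. The \emph{multiset rook-Eulerian polynomial} is
\[
R(\lambda,\alpha;t)=\sum_{w\in\mathcal W(\lambda,\alpha)}t^{\asc(w)}.
\]
It is real-rooted for rectangular boards by a theorem of Simion \cite{Simion}, and it was conjectured in \cite[Section 3.3]{AJQ} to be real-rooted for all Ferrers boards.

In this paper we settle both conjectures. The first follows from an extension of the Haglund--Ono--Wagner theorem to an arbitrary pair of nested boards. For Ferrers boards $\lambda$ and $\mu$ with $n$ rows, write $\mu\subseteq\lambda$ if $\mu_i\le\lambda_i$ for all $i$, and put
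\[
T_{\lambda,\mu}(t)=\sum_{\sigma\in\mathcal S_\lambda}t^{\#\{i\,:\,\sigma_i\le\mu_i\}},
\qquad
F_{\lambda,\mu}(\z)=\sum_{\sigma\in\mathcal S_\lambda}\ \prod_{i\,:\,\sigma_i\le\mu_i}(1+z_i).
\]
We can now state our results.

\begin{thm}\label{thm-main}
Let $\mu\subseteq\lambda$ be Ferrers boards with $n\ge1$ rows, and suppose that $\mathcal S_\lambda\ne\emptyset$.
\begin{itemize}
\item[(i)] We have $F_{\lambda,\mu}(\rho_1e^{\ii\theta_1},\dots,\rho_ne^{\ii\theta_n})\ne0$ for all $\rho_1,\dots,\rho_n>0$ and all real $\theta_1,\dots,\theta_n$ with
\begin{equation}\label{eq-tv}
|\theta_1|+|\theta_2-\theta_1|+\dots+|\theta_n-\theta_{n-1}|+|\theta_n|<2\pi.
\end{equation}
\item[(ii)] The polynomial $T_{\lambda,\mu}(t)$ has only real zeros.
\end{itemize}
\end{thm}

\begin{thm}\label{thm-conj}
The first conjecture is true and the second is false. More precisely:
\begin{itemize}
\item[(i)] For every $312$-avoiding permutation $\tau$, the polynomial $E_\tau(t)$ has only real zeros.
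\item[(ii)] Let $\lambda$ have $2$ rows of length $2$, $11$ rows of length $3$, and $43+m$ rows of length $4$, and let $\alpha=(3,1,52,m)$. Then $R(\lambda,\alpha;t)$ has nonreal zeros for all sufficiently large $m$.
\end{itemize}
\end{thm}

For a square board $\lambda$, the polynomial $F_{\lambda,\mu}$ is stable by \cite{BHVW}. For general $\lambda$, stability already fails with three rows (Remark~\ref{rem-unstable}), and the region \eqref{eq-tv} takes its place. Like the proof in \cite{BHVW}, ours uses a first-order differential recurrence. We insert one more row into the board and follow the complex argument of the polynomial as the length of that row varies. Controlling such arguments inductively is in the spirit of Barvinok's work on permanents \cite{Barvinok}, and comparing two boundary conditions through a chain of elementary changes is familiar from Weitz \cite{Weitz}.

Section~\ref{sec-rows} derives two recurrences for boards with inserted rows. In Section~\ref{sec-zero} we combine them with Bochner's tube theorem to prove Theorem~\ref{thm-main}. Section~\ref{sec-euler} contains the proof of Theorem~\ref{thm-conj}, and an extension of Simion's theorem to excedances of words on a Ferrers board.

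\section{Inserting rows into a Ferrers board}\label{sec-rows}

Let $L$ be a multiset of $N$ integers from $\{0,1,\dots,N\}$. Consider a board with $N$ left-justified rows whose lengths are the elements of $L$, and let $p(L)$ be the number of placements of $N$ nonattacking rooks on it. This number does not depend on the order of the rows, and it does not decrease when a row is lengthened. We use the following form of the classical product formula; see \cite{GJW}.

\begin{lem}\label{lem-product}
We have
\[
p(L)=\prod_{k=1}^N\bigl(k-\#\{\ell\in L:\ell<k\}\bigr).
\]
\end{lem}

\begin{proof}
Fill the columns from right to left. Column $k$ meets $N-\#\{\ell\in L:\ell<k\}$ rows, and $N-k$ of them already contain a rook. So the $k$th factor is the number of choices in column $k$. If at some step there is no choice, then both sides vanish.
\end{proof}

A \emph{triple of size $(n,N)$} consists of Ferrers boards $\mu\subseteq\lambda$ with $n\ge0$ rows of length at most $N$, together with a multiset $K$ of $N-n$ integers from $\{0,1,\dots,N\}$. We think of $K$ as the lengths of inserted rows, which carry no variable. For $S\subseteq[n]$, let $L_S$ be the multiset consisting of the $\mu_i$ with $i\in S$ and the $\lambda_i$ with $i\notin S$. The polynomial of the triple is
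\[
F_K(\z)=\sum_{S\subseteq[n]}p(K\cup L_S)\prod_{i\in S}z_i,
\]
where unions are taken with multiplicity. Its coefficients are nonnegative, and none exceeds the constant term. We call the triple \emph{feasible} if the constant term is positive. Otherwise $F_K$ is identically zero.

Suppose that $\mathcal S_\lambda\ne\emptyset$. Take $N=\lambda_n$, and let $K$ consist of $N-n$ copies of $N$. Expanding the products in the definition of $F_{\lambda,\mu}$ gives
\begin{equation}\label{eq-pad}
F_K=(N-n)!\,F_{\lambda,\mu}.
\end{equation}

We write $K+\ell$ for the multiset obtained by inserting one more element $\ell$ into $K$. Our first recurrence removes a variable.

\begin{lem}\label{lem-row}
Let $j\in[n]$, and write $G$ in place of $F$ for the boards obtained from $\lambda$ and $\mu$ by deleting row $j$, with the variables $z_i$, $i\ne j$. Then
\[
F_K=G_{K+\lambda_j}+z_j\,G_{K+\mu_j}.
\]
The two triples on the right have size $(n-1,N)$.
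\end{lem}

\begin{proof}
Separate the sets $S$ according to whether they contain $j$.
\end{proof}

The second recurrence describes the effect of adding one cell to an inserted row. For $k\in[N]$, put
\[
I_k=\{i\in[n]:\mu_i<k\le\lambda_i\}.
\]
Since both $\lambda$ and $\mu$ are weakly increasing, $I_k$ is an interval, possibly empty.

\begin{lem}\label{lem-cell}
Let $K$ have $N-n-1$ elements, let $k\in[N]$, and put $D=F_{K+k}-F_{K+(k-1)}$. Then $D$ is the polynomial of a triple of size $(n,N-1)$, and there is an integer $h$ such that
\begin{equation}\label{eq-diff}
F_{K+k}=hD-\sum_{i\in I_k}z_i\frac{\partial D}{\partial z_i}.
\end{equation}
\end{lem}

\begin{proof}
The coefficients of $D$ count the placements in which the inserted row of length $k$ has its rook in column $k$. Delete that row and that column. Every other row of length at least $k$ loses one cell, and the shorter rows are unchanged. This operation preserves weak inequalities between lengths, which proves the first assertion.

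Now fix $S$, and apply Lemma~\ref{lem-product} to the coefficients of $\prod_{i\in S}z_i$ in $F_{K+k}$ and $F_{K+(k-1)}$. The two products differ only in their $k$th factors, which are $h-|S\cap I_k|$ and $h-|S\cap I_k|-1$, where
\[
h=k-\#\{\ell\in K\cup L_\emptyset:\ell<k\}.
\]
Hence the coefficient in $F_{K+k}$ is $h-|S\cap I_k|$ times the coefficient in $D$. This is \eqref{eq-diff}.
\end{proof}

\begin{rem}\label{rem-unstable}
For $\lambda=(2,3,3)$ and $\mu=(1,1,2)$, we have $\mathcal S_\lambda=\{123,132,213,231\}$ and
\[
F_{\lambda,\mu}=(2+z_1)(2+z_3)+z_2.
\]
This vanishes at $z_1=z_3=-3+\ii$, $z_2=2\ii$, so it is not stable.
\end{rem}

\section{A zero-free region for multivariate hit polynomials}\label{sec-zero}

This section is devoted to Theorem~\ref{thm-main}. We first describe the geometry of the region \eqref{eq-tv}, and then prove a stronger statement by induction.

For $\theta\in\mathbb R^n$, set $\theta_0=\theta_{n+1}=0$ and
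\[
q_j=\theta_j-\theta_{j+1}\qquad(0\le j\le n).
\]
The map $\theta\mapsto q$ is a linear isomorphism onto the hyperplane $q_0+\dots+q_n=0$. Writing $x^+=\max(x,0)$, we see that \eqref{eq-tv} defines the open convex set
\[
\Omega=\{\theta\in\mathbb R^n:q_0^++\dots+q_n^+<\pi\}.
\]
For $0\le r\le n$, let $\Omega_r$ be the set of $\theta\in\Omega$ with $q_j\ge0$ for all $j\ne r$. Explicitly, $\theta\in\Omega_r$ means that
\begin{equation}\label{eq-simplex}
0=\theta_0\ge\theta_1\ge\dots\ge\theta_r,\qquad
\theta_{r+1}\ge\dots\ge\theta_n\ge\theta_{n+1}=0,\qquad
\theta_{r+1}-\theta_r<\pi.
\end{equation}
We abbreviate $(\rho_1e^{\ii\theta_1},\dots,\rho_ne^{\ii\theta_n})$ to $\rho e^{\ii\theta}$. A polynomial $f$ is \emph{zero-free on} $U\subseteq\mathbb R^n$ if $f(\rho e^{\ii\theta})\ne0$ for all $\rho\in\mathbb R_{>0}^n$ and all $\theta\in U$.

To pass from the sets $\Omega_r$ to $\Omega$, we need Bochner's tube theorem.

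\begin{lem}[{\cite[Theorem 2.5.10]{Hormander}}]\label{lem-bochner}
Let $U\subseteq\mathbb R^n$ be open and connected. Every holomorphic function on $\mathbb R^n+\ii U$ extends holomorphically to $\mathbb R^n+\ii\operatorname{conv}(U)$.
\end{lem}

\begin{lem}\label{lem-hull}
Let $f$ be a polynomial with nonnegative coefficients. If $f$ is zero-free on each of $\Omega_0,\dots,\Omega_n$, then it is zero-free on $\Omega$.
\end{lem}

\begin{proof}
For $\theta$ in a small open ball about $0$, every nonzero term of $f(\rho e^{\ii\theta})$ has positive real part, whatever $\rho$ is. Let $U$ be the union of this ball and the interiors of the $\Omega_r$. The closure of $\Omega_r$ is a full-dimensional simplex. In the coordinates $q$, its vertices are $0$ and $\pi(e_j-e_r)$ for $j\ne r$, where $e_0,\dots,e_n$ are the unit vectors. Thus $U$ is open and connected, and $f$ is zero-free on $U$.

The closure of $\Omega$ is the convex hull of all the points $\pi(e_j-e_r)$. So the closure of the open convex set $\operatorname{conv}(U)$ contains $\Omega$, and hence $\operatorname{conv}(U)\supseteq\Omega$. By Lemma~\ref{lem-bochner}, the function $1/f(e^{\zeta_1},\dots,e^{\zeta_n})$ extends holomorphically to $\mathbb R^n+\ii\operatorname{conv}(U)$. By the identity theorem, its product with $f(e^{\zeta_1},\dots,e^{\zeta_n})$ equals $1$ there. The lemma follows.
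\end{proof}

The full region $\Omega$ gives the sign of the logarithmic derivatives that arise from \eqref{eq-diff}.

\begin{lem}\label{lem-sign}
Let $f$ be zero-free on $\Omega$, and let $\z=\rho e^{\ii\theta}$ with $\theta\in\Omega_r$. For $I\subseteq[n]$, put
\[
\omega_I=\frac1{f(\z)}\sum_{i\in I}z_i\frac{\partial f}{\partial z_i}(\z).
\]
Then $\im\omega_I\ge0$ if $I=\{r+1,\dots,s\}$, and $\im\omega_I\le0$ if $I=\{s+1,\dots,r\}$.
\end{lem}

\begin{proof}
We may assume that $I\ne\emptyset$. Let $g(x)$ be the value of $f$ at the point obtained from $\z$ by multiplying each $z_i$, $i\in I$, by $x$. Then $g(1)\ne0$, and
\[
\omega_I=\frac{g'(1)}{g(1)}=\sum_\xi\frac1{1-\xi},
\]
where $\xi$ runs over the zeros of $g$ with multiplicity.

Let $0\le\phi<\pi$. Take $x\ne0$ with argument $-\phi$ in the first case and argument $\phi$ in the second. In both cases, multiplication by $x$ replaces $q_r$ by $q_r+\phi$ and $q_s$ by $q_s-\phi$, and leaves the other $q_j$ unchanged. The sum of the positive parts is then at most
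\[
\sum_{j\ne r}q_j+(q_r+\phi)^+=\max(-q_r,\phi)<\pi,
\]
so $g(x)\ne0$. Therefore $\im\xi\ge0$ for all $\xi$ in the first case, and $\im\xi\le0$ for all $\xi$ in the second. Since the imaginary parts of $1/(1-\xi)$ and $\xi$ have the same sign, the result follows.
\end{proof}

Suppose that $f$ has nonnegative coefficients and does not vanish on the path $\rho e^{\ii u\theta}$, $0\le u\le1$. We denote by $\arg f$ the value at $u=1$ of the continuous argument of $f(\rho e^{\ii u\theta})$ that equals $0$ at $u=0$. Thus $\arg f$ is a real number depending on $\rho$ and $\theta$, and $\arg(z_jf)=\theta_j+\arg f$. Note that $\theta\in\Omega_r$ implies $u\theta\in\Omega_r$. For triples of size $(n,N)$ we also set
\[
\mu_0=\lambda_0=0,\qquad \mu_{n+1}=\lambda_{n+1}=N.
\]

\begin{prop}\label{prop-key}
Let $\mu\subseteq\lambda$ be Ferrers boards with $n$ rows of length at most $N$.
\begin{itemize}
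\item[(a)] If $(\lambda,\mu,M)$ is a feasible triple of size $(n,N)$, then $F_M$ is zero-free on $\Omega$.
\item[(b)] Let $0\le r\le n$, and let $a\le b$ be integers with $\mu_r\le a\le\mu_{r+1}$ and $\lambda_r\le b\le\lambda_{r+1}$. If $(\lambda,\mu,K+a)$ is a feasible triple of size $(n,N)$, then for all $\rho\in\mathbb R^n_{>0}$ and $\theta\in\Omega_r$,
\[
\theta_r\le\arg F_{K+b}-\arg F_{K+a}\le\theta_{r+1}.
\]
\end{itemize}
\end{prop}

\begin{proof}
We prove both parts together by induction on $n+N$. If $n=0$, the polynomials in question are positive constants and both parts hold. Let $n\ge1$, and fix $r$, $\rho$ and $\theta\in\Omega_r$.

\medskip
\noindent\emph{Step 1: proof of (a).}
Let $j\in\{r,r+1\}\cap[n]$; at least one such $j$ exists. By Lemma~\ref{lem-row},
\[
F_M=X+Y,\qquad X=G_{M+\lambda_j},\quad Y=z_jG_{M+\mu_j}.
\]
By \eqref{eq-simplex}, deleting the coordinate $\theta_j$ leaves a point of the set $\Omega_{j-1}$ in dimension $n-1$. The polynomial $X$ has the same constant term as $F_M$, so it is nonzero at our point by the induction hypothesis (a). If $Y$ is identically zero, then $F_M=X$.

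Otherwise, we apply the induction hypothesis (b) to the boards with row $j$ deleted, with $K=M$, $a=\mu_j$ and $b=\lambda_j$. It gives
\[
\theta_{j-1}\le\arg G_{M+\lambda_j}-\arg G_{M+\mu_j}\le\theta_{j+1},
\]
that is,
\[
\theta_j-\theta_{j+1}\le\arg Y-\arg X\le\theta_j-\theta_{j-1}.
\]
By \eqref{eq-simplex}, the difference $\arg Y-\arg X$ lies in $[0,\pi)$ if $j=r+1$, and in $(-\pi,0]$ if $j=r$. The same is true along the whole path $\rho e^{\ii u\theta}$. Hence $X+Y$ does not vanish on this path, and $\arg F_M-\arg X$ is the principal argument of $1+Y/X$. We obtain
\begin{equation}\label{eq-between}
\begin{aligned}
\arg G_{M+\lambda_j}\le\arg F_M\le\theta_j+\arg G_{M+\mu_j}&\qquad\text{if }j=r+1,\\
\arg G_{M+\lambda_j}\ge\arg F_M\ge\theta_j+\arg G_{M+\mu_j}&\qquad\text{if }j=r.
\end{aligned}
\end{equation}
In each line, the first inequality also holds when $Y$ is identically zero.

We have shown that $F_M$ is zero-free on every $\Omega_r$. Part (a) now follows from Lemma~\ref{lem-hull}.

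\medskip
For the rest of the proof, let $K$ be as in (b). Call a length $\ell\in\{0,\dots,N\}$ \emph{feasible} if $(\lambda,\mu,K+\ell)$ is feasible. The length $0$ is not feasible, and every length exceeding a feasible one is feasible. By part (a), we may define
\[
\varphi(\ell)=\arg F_{K+\ell}
\]
for each feasible $\ell$.

\medskip
\noindent\emph{Step 2: replacing $\mu_j$ by $\lambda_j$.}
We claim that
\begin{align}
\varphi(\lambda_{r+1})&\le\varphi(\mu_{r+1})+\theta_{r+1}&&\text{if $\mu_{r+1}$ is feasible},\label{eq-jump1}\\
\varphi(\lambda_r)&\ge\varphi(\mu_r)+\theta_r&&\text{if $\mu_r$ is feasible}.\label{eq-jump2}
\end{align}
Inequality \eqref{eq-jump1} is trivial for $r=n$. For $r<n$, put $j=r+1$ and $H=G_{K+\lambda_j+\mu_j}$. This polynomial has the same constant term as $F_{K+\mu_j}$, so it is not identically zero. Apply the first line of \eqref{eq-between}, using its second inequality for $M=K+\lambda_j$ and its first inequality for $M=K+\mu_j$. We get
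\[
\varphi(\lambda_j)\le\theta_j+\arg H\le\theta_j+\varphi(\mu_j),
\]
which is \eqref{eq-jump1}. If $\mu_r$ is feasible, then $r\ge1$, and the same reasoning with $j=r$ and the second line of \eqref{eq-between} gives \eqref{eq-jump2}.

\medskip
\noindent\emph{Step 3: adding one cell.}
Let $k\in[N]$ be such that $k-1$ is feasible. We claim that
\begin{align}
\varphi(k)&\le\varphi(k-1)&&\text{if }\mu_r<k\le\mu_{r+1},\label{eq-down}\\
\varphi(k)&\ge\varphi(k-1)&&\text{if }\lambda_r<k\le\lambda_{r+1},\label{eq-up}\\
\varphi(k)&\ge\varphi(k-1)&&\text{if $k\le\lambda_{r+1}$ and $\mu_r$ is not feasible}.\label{eq-up2}
\end{align}
Take $D$ and $h$ from Lemma~\ref{lem-cell}. By \eqref{eq-diff}, $D$ is not identically zero. It belongs to a triple of size $(n,N-1)$, so it is zero-free on $\Omega$ by the induction hypothesis. Let $\omega=\omega_{I_k}$ be as in Lemma~\ref{lem-sign} with $f=D$. Then $F_{K+k}=(h-\omega)D$ and $F_{K+(k-1)}=(h-1-\omega)D$, and therefore
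\begin{equation}\label{eq-im}
\im\bigl(F_{K+k}\,\overline{F_{K+(k-1)}}\,\bigr)=|D|^2\im\omega.
\end{equation}
We determine the sign of $\im\omega$ in each case.
\begin{itemize}
\item In case \eqref{eq-down}, the condition $\mu_i<k$ is equivalent to $i\le r$. So $I_k$ has the form $\{s+1,\dots,r\}$, and $\im\omega\le0$.
\item In case \eqref{eq-up}, the condition $\lambda_i\ge k$ is equivalent to $i>r$. So $I_k$ has the form $\{r+1,\dots,s\}$, and $\im\omega\ge0$.
\item In case \eqref{eq-up2}, consider $i\in I_k$ with $i\le r$, and a set $S$ containing $i$. In $(K+k)\cup L_S$, lengthen $k$ to $\lambda_i$, lengthen $\mu_i$ to $\mu_r$, and lengthen $\mu_{i'}$ to $\lambda_{i'}$ for the other $i'\in S$. The result is $(K+\mu_r)\cup L_\emptyset$, which admits no placement. Hence $z_i$ occurs in neither $F_{K+k}$ nor $F_{K+(k-1)}$, and so it does not occur in $D$. Thus only the indices $i>r$ of $I_k$ contribute to $\omega$. As $k\le\lambda_{r+1}$, they form a set $\{r+1,\dots,s\}$, and $\im\omega\ge0$.
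\end{itemize}
These signs hold at every point of the path $\rho e^{\ii u\theta}$. Along the path, the difference $\varphi(k)-\varphi(k-1)$ is continuous and starts at $0$, and by \eqref{eq-im} its sine has the sign of $\im\omega$. It therefore stays in $[-\pi,0]$ in the first case and in $[0,\pi]$ in the other two. This proves the claim.

\medskip
\noindent\emph{Step 4: proof of (b).}
All lengths from $a$ to $N$ are feasible. By \eqref{eq-up}, \eqref{eq-jump1} and \eqref{eq-down},
\[
\varphi(b)\le\varphi(\lambda_{r+1})\le\varphi(\mu_{r+1})+\theta_{r+1}\le\varphi(a)+\theta_{r+1}.
\]
If $\mu_r$ is feasible, then \eqref{eq-up}, \eqref{eq-jump2} and \eqref{eq-down} give
\[
\varphi(b)\ge\varphi(\lambda_r)\ge\varphi(\mu_r)+\theta_r\ge\varphi(a)+\theta_r.
\]
If $\mu_r$ is not feasible, then \eqref{eq-up2} applies for $a<k\le b$, and $\varphi(b)\ge\varphi(a)\ge\varphi(a)+\theta_r$ because $\theta_r\le0$. This proves (b) and finishes the induction.
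\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (i) follows from \eqref{eq-pad} and Proposition~\ref{prop-key}(a). For part (ii), let $t$ be nonreal and write $t-1=\rho e^{\ii\vartheta}$ with $\rho>0$ and $|\vartheta|<\pi$. For $\theta=(\vartheta,\dots,\vartheta)$, the left side of \eqref{eq-tv} equals $2|\vartheta|<2\pi$. Hence $T_{\lambda,\mu}(t)=F_{\lambda,\mu}(t-1,\dots,t-1)\ne0$.
\end{proof}

\begin{rem}
The bound in \eqref{eq-tv} is sharp whenever $T_{\lambda,\mu}$ is not constant. Indeed, $T_{\lambda,\mu}$ then has a zero $t\le0$, which gives a zero of $F_{\lambda,\mu}$ with $\theta=(\pi,\dots,\pi)$.
\end{rem}

\section{Excedances and ascents on Ferrers boards}\label{sec-euler}

We now turn to the two conjectures. For the first, we use a well-known description of lower Bruhat intervals.

\begin{lem}[{\cite[Section 1]{AJQ}}; see also \cite{Sjostrand}]\label{lem-bruhat}
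Let $\tau$ be a $312$-avoiding permutation of $[n]$. There is a Ferrers board $\lambda$ with $i\le\lambda_i\le n$ for all $i\in[n]$ such that $\{\sigma:\sigma\le_B\tau\}=\mathcal S_\lambda$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-conj}(i)]
Take $\lambda$ from Lemma~\ref{lem-bruhat}, and let $\mu=(1,2,\dots,n)\subseteq\lambda$. An index $i$ fails to be an excedance of $\sigma$ exactly when $\sigma_i\le\mu_i$. Thus $E_\tau(t)=t^nT_{\lambda,\mu}(1/t)$, which is real-rooted by Theorem~\ref{thm-main}(ii).
\end{proof}

For the second conjecture, we let the largest letter become so frequent that it separates all other letters in the last part of the word. In the limit, only a cubic polynomial has to be examined.

\begin{proof}[Proof of Theorem~\ref{thm-conj}(ii)]
Let $\mathcal U$ be the set of words $u=u_1\cdots u_{56}$ with three $1$'s, one $2$ and fifty-two $3$'s such that $u_1,u_2\le2$. Each $w\in\mathcal W(\lambda,\alpha)$ arises from a unique $u\in\mathcal U$ by keeping $u_1\cdots u_{13}$ in place and shuffling $u_{14}\cdots u_{56}$ with $m$ copies of $4$.

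For each $u$ there are $\binom{m+43}{43}$ shuffles. In $\binom{m-1}{43}$ of them, each of $u_{14},\dots,u_{56}$ has a $4$ on both sides, and then $\asc(w)=\asc(u_1\cdots u_{13})+44$. The proportion of these shuffles tends to $1$. Moreover, $\asc(w)\le56$ for every $w$, since no ascent starts with a $4$. It follows that
\begin{equation}\label{eq-limit}
\lim_{m\to\infty}\binom{m+43}{43}^{-1}R(\lambda,\alpha;t)=t^{44}P(t),
\qquad P(t)=\sum_{u\in\mathcal U}t^{\asc(u_1\cdots u_{13})},
\end{equation}
uniformly on compact subsets of $\mathbb C$.

To compute $P$, call the letters $1$ and $2$ \emph{small}, and first choose the four positions of the small letters. Two of them are positions $1$ and $2$. Let $c$ be the number of maximal runs of $3$'s in $u_1\cdots u_{13}$; each such run is entered by an ascent. Let $d$ be the number of small letters in positions $3,\dots,13$ that immediately follow a small letter. The only other possible ascent is a factor $12$. Of the four places for the letter $2$, exactly $1+d$ create this factor inside $u_1\cdots u_{13}$. So our choice of positions contributes $\bigl(3+t+(t-1)d\bigr)t^c$, and
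\[
P(t)=(3+t)B(t)+(t-1)C(t),\qquad B(t)=\sum t^c,\quad C(t)=\sum d\,t^c,
\]
where both sums are over the $\binom{54}{2}$ choices of positions.

Suppose that $j\in\{0,1,2\}$ small letters lie in positions $3,\dots,13$. The remaining $2-j$ positions can be chosen in $\binom{43}{2-j}$ ways. The $11-j$ letters $3$ in positions $3,\dots,13$ are distributed among $j+1$ gaps, and they fill a prescribed set of exactly $c$ gaps in $\binom{10-j}{c-1}$ ways. Also, $d$ is the number of empty gaps among the first $j$. Therefore
\begin{align*}
B(t)&=\sum_{j=0}^2\sum_{c\ge1}\binom{43}{2-j}\binom{j+1}{c}\binom{10-j}{c-1}t^c=992t+411t^2+28t^3,\\
C(t)&=\sum_{j=0}^2\sum_{c\ge1}j\binom{43}{2-j}\binom{j}{c}\binom{10-j}{c-1}t^c=47t+16t^2.
\end{align*}
We obtain
\[
P(t)/t=28t^3+511t^2+2256t+2929=28x^3+259x^2-54x+4,\qquad x=t+3.
\]
If the last cubic were real-rooted, then so would be its reversal $4x^3-54x^2+259x+28$, and hence also the derivative $12x^2-108x+259$ of the reversal. But this quadratic has discriminant $-768$. So $P$ has a nonreal zero. By \eqref{eq-limit} and Hurwitz's theorem, $R(\lambda,\alpha;t)$ has a nonreal zero for all sufficiently large $m$.
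\end{proof}

Simion's theorem nevertheless extends to all Ferrers boards if it is stated for excedances. For a word $w=w_1\cdots w_n$ with weakly increasing rearrangement $v_1\cdots v_n$, let $\exc(w)=\#\{i:w_i>v_i\}$. By a theorem of MacMahon \cite{MacMahon}, excedances and descents are equidistributed on the set of all rearrangements of a word, and by reversal so are ascents. Thus Simion's theorem is the rectangular case of the next result.

\begin{thm}
For every Ferrers board $\lambda$ and every $\alpha$ with $\mathcal W(\lambda,\alpha)\ne\emptyset$, the polynomial
\[
\sum_{w\in\mathcal W(\lambda,\alpha)}t^{\exc(w)}
\]
has only real zeros.
\end{thm}

\begin{proof}
Put $A(j)=\sum_{i\le j}\alpha_i$, and let $v_1\cdots v_n$ be the weakly increasing word with content $\alpha$. Define Ferrers boards $\mu'\subseteq\lambda'$ by
\[
\lambda'_i=A(\lambda_i),\qquad \mu'_i=A(\min(v_i,\lambda_i)).
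\]
Given $\sigma\in\mathcal S_{\lambda'}$, form a word $w$ by setting $w_i=j$ when $A(j-1)<\sigma_i\le A(j)$. Then $w_i\le j$ if and only if $\sigma_i\le A(j)$. So this map sends $\mathcal S_{\lambda'}$ onto $\mathcal W(\lambda,\alpha)$, each word has $\prod_j\alpha_j!$ preimages, and $w_i\le v_i$ if and only if $\sigma_i\le\mu'_i$. Hence
\[
\Bigl(\prod_j\alpha_j!\Bigr)\sum_{w\in\mathcal W(\lambda,\alpha)}t^{\exc(w)}=t^n\,T_{\lambda',\mu'}(1/t),
\]
and Theorem~\ref{thm-main}(ii) applies.
\end{proof}

\end{document}
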